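\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BK{\mathbb K}
\def\BE{\mathbb E}
\def\LG{\mathrm{LG}}
\def\FF{\mathfrak F}
\def\T{\mathsf T}
\def\ve{\varepsilon}
\def\hate{\hat e}
\def\tP{\widetilde P}
\def\tpi{\tilde\pi}
\def\tPi{\widetilde\Pi}
\def\hd{\mathrm{hd}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\def\sgn{\operatorname{sgn}}
\def\diag{\operatorname{diag}}
\def\sm{\smallsetminus}
\def\ext{{\textstyle\bigwedge}}

\begin{document}

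\title[The flow formula for the Links--Gould invariant]{A short proof of the flow formula for the Links--Gould invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chrisman, Harper, Kohli and Tahar proved that the two deformed Burau determinants of a link diagram are determinants of linear forms on its lattice of flows, and that the Links--Gould polynomial is a mixed discriminant on this lattice. We give a short proof of their theorem. Each Burau matrix gives a map of short exact sequences which is the identity on the quotients and the family of linear forms on the kernels. The relative sign comes from the permutation which sends every edge to the next one. This replaces two eliminations along the Seifert circles by one commutative diagram.

The original proof relies on the determinant formula of Harper and Kohli. We include a brief derivation of that formula from the $R$-matrix.
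\end{abstract}
\maketitle

{\footnotesize\setcounter{tocdepth}{1}\tableofcontents}

\section*{Introduction}

The Links--Gould polynomial $\LG(L;t_0,t_1)$ is the quantum invariant of oriented links attached to the four-dimensional representations of $U_q\mathfrak{gl}(2|1)$ \cite{LG,DKL}. Harper and Kohli \cite{HK} expressed it through two determinants, the \emph{edge polynomials}. Each is a Burau determinant for the Alexander polynomial in which every crossing has been given its own variable. Chrisman, Harper, Kohli and Tahar \cite{CHKT} then moved both determinants to the lattice of flows of the diagram. We call this result, the main theorem of their monograph, the \emph{flow formula}. By choosing bases of the lattice they obtain from it their deformations of the models of Seifert, Alexander, Kashaev and Kauffman.

\subsection*{The question}
The flow formula holds in every basis, but the proof in \cite[Sections~3.3 and~3.4]{CHKT}, the only one we know of, works in a special one. It orders the crossings along each Seifert circle and lifts the cycles of the Seifert graph to flows. It then performs a separate elimination for each edge polynomial, identifies the resulting rows, and compares two block determinants with the help of a spanning tree. Is any of this needed? We show that it is not: the linear forms of the formula are the Burau matrices themselves, restricted to the flows.

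\subsection*{Results}
Let $D$ be a connected oriented link diagram on $S^2$ with crossings $1,\dots,c$, where $c\ge1$. Let $\ve_j$ be the sign of the crossing $j$, put $\ve_D=\prod_j\ve_j$, and let $E$ be the set of the $2c$ edges. The over-strand enters the crossing $j$ by the edge $o_j$ and leaves it by $o'_j$; the under-strand enters by $u_j$ and leaves by $u'_j$. With $\mathsf E_{e'e}$ the matrix unit in row $e'$ and column $e$, put
\begin{align*}
 T^a&=\sum_j\bigl(\mathsf E_{o'_jo_j}+(1-x_j)\mathsf E_{u'_jo_j}+x_j\mathsf E_{u'_ju_j}\bigr),\\
 T^b&=\sum_j\bigl(y_j\mathsf E_{o'_jo_j}+(1-y_j)\mathsf E_{u'_jo_j}+\mathsf E_{u'_ju_j}\bigr).
\end{align*}
Fix an edge $\hate$. A subscript $\hate$ on a matrix deletes the row and the column of $\hate$. The edge polynomials are
\[
 P_{D,\hate}(x)=\det(1-T^a)_{\hate},\qquad \tP_{D,\hate}(y)=\det(1-T^b)_{\hate}.
\]
On $\BZ^E$ consider the linear forms
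\[
 \partial_j(z)=z_{o_j}+z_{u_j}-z_{o'_j}-z_{u'_j},\qquad
 \pi_j(z)=x_jz_{u'_j}-z_{u_j},\qquad
 \tpi_j(z)=y_jz_{o_j}-z_{o'_j}.
\]
The last two are the \emph{crossing forms}. The \emph{lattice of flows} of the cut diagram is
\[
 \FF_{D,\hate}=\{z\in\BZ^E:\ z_{\hate}=0,\ \partial_1(z)=\dots=\partial_c(z)=0\}.
\]
Finally let $\BK=\BQ(t_0,t_1)$. The \emph{coupling} $\BE_D$ is the $\BK$-linear map on polynomials of degree at most one in each variable which acts on a monomial crossing by crossing, replacing the factors $1$, $x_j$, $y_j$, $x_jy_j$ by $1$, $t_0^{\ve_j}$, $t_1^{\ve_j}$, $1$.

\begin{theorem}[the flow formula, {\cite[Theorem~0.1]{CHKT}}]\label{thm.main}
Let $D$ be a connected diagram of a link $L$ with $\mu$ components, and let $\hate$ be any edge. The lattice $\FF_{D,\hate}$ has rank $c$, and the following hold for each of its $\BZ$-bases $z_1,\dots,z_c$.
\begin{enumerate}
\item There is one sign $\kappa=\pm1$ such that
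\[
 \det\bigl(\pi_j(z_i)\bigr)=\kappa\,P_{D,\hate}(x),\qquad
 \det\bigl(\tpi_j(z_i)\bigr)=(-1)^{\mu-1}\kappa\,\tP_{D,\hate}(y).
\]
\item We have
\[
 \LG(L)=\BE_D\Bigl[\det\bigl(\pi_j(z_i)\bigr)\det\bigl(\tpi_j(z_i)\bigr)\Bigr]
 =\ve_D\,\BE_D\Bigl[\det\Bigl(\sum_j\ve_j\pi_j(z_i)\tpi_j(z_k)\Bigr)_{i,k}\Bigr].
\]
\item $\LG(L)$ is the coefficient of $\lambda_1\cdots\lambda_c$ in $\det\bigl(\sum_j\lambda_j\Psi_j(z_i,z_k)\bigr)_{i,k}$, where
\[
 \Psi_j(z,z')=z_{u'_j}z'_{o_j}-t_0^{\ve_j}z_{u'_j}z'_{o'_j}-t_1^{\ve_j}z_{u_j}z'_{o_j}+z_{u_j}z'_{o'_j}.
\]
\end{enumerate}
\end{theorem}

Our contribution is the proof of (i), which is where the work lies in \cite{CHKT}. Its nearest precursor is in that monograph: Lemma~3.4 there derives from each flow a relation with the coefficients $\pi_j(z)$, and the proof of Lemma~3.19 reads off the columns of $1-T^a$ as we do. Neither is used there to compute the determinants of (i). The principle which we apply, that determinants multiply in short exact sequences, is familiar from the theory of torsion \cite{Milnor}.

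Parts (ii) and (iii) follow from (i) in a few lines, by the argument of \cite[Remark~3.6 and Section~3.6]{CHKT}, once one knows the \emph{determinant formula} \cite[Theorem~7.8]{HK}
\begin{equation}\label{eq.HK}
 \LG(L)=(-1)^{\mu-1}\,\BE_D\bigl[P_{D,\hate}(x)\,\tP_{D,\hate}(y)\bigr].
\end{equation}
This formula is quoted in \cite{CHKT}. We prove it as well, so that the only fact we import about $\LG$ is its published description by an $R$-matrix \cite{GHKST,GHKKST}. We claim no new idea for this last step. The factorization of the $R$-matrix is due to Harper and Kohli \cite[Section~4]{HK}, and the passage from a state sum of minors to a determinant goes back to Kauffman and Saleur \cite{KS}.

\subsection*{Conventions}
We identify an edge with its basis vector in $\BZ^E$. The columns of a matrix are the images of the basis vectors, and $M^{\T}$ is the transpose of $M$. When a map between lattices has polynomial entries, scalars are extended to $\BZ[x,y]$ without change of notation.

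\subsection*{Structure of the paper}
Section~\ref{sec.flows} proves (i), and Section~\ref{sec.coupling} reduces (ii) and (iii) to \eqref{eq.HK}. For a reader who accepts \eqref{eq.HK}, as \cite{CHKT} does, the proof ends there. Section~\ref{sec.formula} proves \eqref{eq.HK}.

\section{Flows and the crossing forms}\label{sec.flows}

In this section we place the two Burau matrices between the same two exact sequences and read off their determinants.

\subsection{Two exact sequences}
Put
\[
 C=\{z\in\BZ^E:z_{\hate}=0\},\qquad
 C'=\Bigl\{z\in\BZ^E:\sum_ez_e=0\Bigr\},\qquad
 Q=\Bigl\{v\in\BZ^c:\sum_jv_j=0\Bigr\}.
\]
Let $\partial=(\partial_1,\dots,\partial_c)$, and define $\hd\colon\BZ^E\to\BZ^c$ and $\iota\colon\BZ^c\to\BZ^E$ by
\[
 \hd(z)_j=z_{o_j}+z_{u_j},\qquad \iota(v)=\sum_jv_j\,(o_j-u_j).
\]
Thus $\hd$ sends an edge to its head, and $\partial$ sends it to its head minus its tail.

\begin{lemma}\label{lem.exact}
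The following sequences are exact. In particular $\FF_{D,\hate}$ has rank $c$.
\[
 0\to\FF_{D,\hate}\to C\xrightarrow{\ \partial\ }Q\to0,\qquad\qquad
 0\to\BZ^c\xrightarrow{\ \iota\ }C'\xrightarrow{\ \hd\ }Q\to0.
\]
\end{lemma}
\begin{proof}
The graph $D$ stays connected when $\hate$ is deleted, since the rest of the link component through $\hate$ joins the two ends of $\hate$. So the difference of any two crossings is the boundary of a path which avoids $\hate$, and $\partial(C)=Q$. The kernel is $\FF_{D,\hate}$ by definition, and its rank is $(2c-1)-(c-1)$. The second sequence is exact because every edge occurs exactly once in the list $o_1,u_1,\dots,o_c,u_c$.
\end{proof}

\subsection{The two determinants}
For a basis $z_1,\dots,z_c$ of $\FF_{D,\hate}$ we write $\Pi=\bigl(\pi_j(z_i)\bigr)_{i,j}$ and $\tPi=\bigl(\tpi_j(z_i)\bigr)_{i,j}$. The next statement is Theorem~\ref{thm.main}~(i).

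\begin{proposition}\label{prop.flows}
There is a sign $\kappa$ with $\det\Pi=\kappa P_{D,\hate}$ and $\det\tPi=(-1)^{\mu-1}\kappa\tP_{D,\hate}$.
\end{proposition}
\begin{proof}
Let $s$ be the permutation of $E$ with $s(o_j)=o'_j$ and $s(u_j)=u'_j$, extended linearly to $\BZ^E$. Its cycles are the $\mu$ components of $L$. Put
\[
 f=(1-T^a)^{\T},\qquad g=-s^{-1}(1-T^b).
\]
By the definitions of $T^a$ and $T^b$,
\begin{alignat*}{2}
 f(z)_{o_j}&=z_{o_j}-z_{o'_j}-(1-x_j)z_{u'_j}&&=\pi_j(z)+\partial_j(z),\\
 f(z)_{u_j}&=z_{u_j}-x_jz_{u'_j}&&=-\pi_j(z),\\
 g(z)_{o_j}&=y_jz_{o_j}-z_{o'_j}&&=\tpi_j(z),\\
 g(z)_{u_j}&=(1-y_j)z_{o_j}+z_{u_j}-z_{u'_j}&&=-\tpi_j(z)+\partial_j(z).
\end{alignat*}
Hence $\hd\circ f=\hd\circ g=\partial$. In particular $f$ and $g$ take their values in $C'$. The same four formulas show that the diagram
\[
\begin{tikzcd}[column sep=large]
 0\arrow[r]&\FF_{D,\hate}\arrow[r]\arrow[d,"(\pi_j)_j"']&C\arrow[r,"\partial"]\arrow[d,"f"']&Q\arrow[r]\arrow[d,equal]&0\\
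 0\arrow[r]&\BZ^c\arrow[r,"\iota"']&C'\arrow[r,"\hd"']&Q\arrow[r]&0
\end{tikzcd}
\]
commutes, and that it also commutes with $g$ and $\tpi_j$ in place of $f$ and $\pi_j$. We compute the determinants of $f,g\colon C\to C'$ in two pairs of bases.

First choose a basis of $Q$. Complete $z_1,\dots,z_c$ to a $\BZ$-basis of $C$, and $o_1-u_1,\dots,o_c-u_c$ to a $\BZ$-basis of $C'$, by lifts of this basis of $Q$. The matrices of $f$ and $g$ are then
\[
 \begin{pmatrix}\Pi^{\T}&*\\0&1\end{pmatrix}\qquad\text{and}\qquad
 \begin{pmatrix}\tPi^{\T}&*\\0&1\end{pmatrix},
\]
of determinants $\det\Pi$ and $\det\tPi$.

Next take the bases $(e)_{e\ne\hate}$ of $C$ and $(e-\hate)_{e\ne\hate}$ of $C'$. In both, the coordinates of a vector $z$ are the $z_e$ with $e\ne\hate$. So $f$ has determinant $P_{D,\hate}$, and $(-s)g=1-T^b$ has determinant $\tP_{D,\hate}$. Now $s$ preserves $C'$, which has rank $2c-1$, and acts trivially on $\BZ^E/C'$. Therefore
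\[
 \det(-s|_{C'})=(-1)^{2c-1}\sgn(s)=-(-1)^{2c-\mu}=(-1)^{\mu-1},
\]
and $g$ has determinant $(-1)^{\mu-1}\tP_{D,\hate}$.

The two pairs of bases differ by invertible integer matrices, which are the same for $f$ and for $g$. So passing from the second pair to the first multiplies both determinants by the same sign $\kappa$.
\end{proof}

\begin{remark}
This proof uses only the connected four-valent graph of $D$ and the labels $o_j,u_j,o'_j,u'_j$. It never uses the embedding in $S^2$. So Theorem~\ref{thm.main}~(i) also holds for every virtual link diagram whose underlying four-valent graph is connected.
\end{remark}

\begin{example}[the Hopf link]\label{ex.hopf}
The closure of $\sigma_1^2$ has the edges $o_1=u'_2$, $o_2=u'_1$, $u_1=o'_2$ and $u_2=o'_1$. For $\hate=o_1$ one finds $P_{D,\hate}=1-x_1$ and $\tP_{D,\hate}=1-y_2$. In the basis $z_1=u_1+u_2$, $z_2=u_1+o_2$,
\[
 \det\Pi=\begin{vmatrix}-1&-1\\x_1-1&0\end{vmatrix}=x_1-1,\qquad
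 \det\tPi=\begin{vmatrix}-1&-1\\0&y_2-1\end{vmatrix}=1-y_2.
\]
This agrees with Proposition~\ref{prop.flows} for $\kappa=-1$ and $\mu=2$.
\end{example}

\section{The coupling and the mixed discriminant}\label{sec.coupling}

We now compare the expressions in parts (ii) and (iii) of Theorem~\ref{thm.main}. By its definition the coupling satisfies
\begin{equation}\label{eq.mult}
 \BE_D[p_1\cdots p_c]=\BE_D[p_1]\cdots\BE_D[p_c]\qquad\text{if }\ p_j\in\BK+\BK x_j+\BK y_j+\BK x_jy_j\ \text{ for all }j.
\end{equation}

\begin{proposition}\label{prop.coupling}
Each of the three expressions for $\LG(L)$ in Theorem~\ref{thm.main} equals $(-1)^{\mu-1}\BE_D[P_{D,\hate}\tP_{D,\hate}]$.
\end{proposition}
\begin{proof}
For the first expression, $\BE_D[\det\Pi\det\tPi]$, this follows from Proposition~\ref{prop.flows}. Let $X_j=\bigl(\pi_j(z_i)\tpi_j(z_k)\bigr)_{i,k}$. Then $\sum_j\lambda_jX_j=\Pi\,\diag(\lambda_1,\dots,\lambda_c)\,\tPi^{\T}$, so
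\begin{equation}\label{eq.pencil}
 \det\Bigl(\sum_j\lambda_jX_j\Bigr)=\lambda_1\cdots\lambda_c\,\det\Pi\,\det\tPi.
\end{equation}
Setting $\lambda_j=\ve_j$ shows that the second expression equals the first.

The coefficient of $\lambda_1\cdots\lambda_c$ on the left of \eqref{eq.pencil} is a signed sum of products, each with exactly one entry from every $X_j$. By \eqref{eq.mult}, applying $\BE_D$ to this coefficient amounts to applying $\BE_D$ to the entries of the $X_j$. Since
\[
 \BE_D\bigl[(x_jz_{u'_j}-z_{u_j})(y_jz'_{o_j}-z'_{o'_j})\bigr]=\Psi_j(z,z'),
\]
the third expression also equals the first.
\end{proof}

Thus Theorem~\ref{thm.main} follows from \eqref{eq.HK}. For the Hopf link of Example~\ref{ex.hopf} it gives $\LG=\BE_D[(x_1-1)(1-y_2)]=(t_0-1)(1-t_1)$.

\section{The determinant formula}\label{sec.formula}

In this section we derive \eqref{eq.HK} from the state sum of $\LG$ on the given diagram. We write the $R$-matrix as the coupling of two matrices of minors, and we sum each of the two resulting models to a determinant.

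\subsection{The state sum}
Let $W$ be the $\BK$-vector space with basis $v_1,\dots,v_4$, and write $v_{kl}=v_k\otimes v_l$. Give $v_1,v_2,v_3,v_4$ the degrees $(a,b)=(0,0),(1,0),(0,1),(1,1)$. Let $h=\diag(h_1,\dots,h_4)=\diag(-1,1,1,-1)$, so that $h_k=-(-1)^{a+b}$ if $v_k$ has degree $(a,b)$. Let $R$ be the degree-preserving endomorphism of $W\otimes W$ defined by the third column of the table below. It is the matrix $R_r$ of \cite[Appendix~A.1]{GHKST} at $r=1$, also written out in \cite[Section~2.1]{HK}. The fourth column will be used in Lemma~\ref{lem.factor}.
\[
\begin{array}{c|c|c|c}
 \text{degree}&\text{basis}&\text{block of }-R&\text{block of }G^+\\ \hline
 (0,0)&v_{11}&1&1\\
 (2,0)&v_{22}&-t_0&-x\\
 (0,2)&v_{33}&-t_1&-y\\
 (2,2)&v_{44}&1&xy\\[3pt]
 (1,0)&v_{21},v_{12}&\begin{psmallmatrix}1-t_0&t_0\\1&0\end{psmallmatrix}&M^+\\[6pt]
 (0,1)&v_{31},v_{13}&\begin{psmallmatrix}1-t_1&t_1\\1&0\end{psmallmatrix}&N^+\\[6pt]
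 (2,1)&v_{42},v_{24}&\begin{psmallmatrix}1-t_0&-t_0t_1\\-t_1^{-1}&0\end{psmallmatrix}&-xN^+\\[8pt]
 (1,2)&v_{43},v_{34}&\begin{psmallmatrix}1-t_1&-1\\-t_1&0\end{psmallmatrix}&-yM^+\\[6pt]
 (1,1)&v_{41},v_{23},v_{32},v_{14}&
 \begin{psmallmatrix}2-t_0-t_1&(1-t_0)t_1&t_0-1&t_0t_1\\1-t_1^{-1}&0&t_1^{-1}&0\\1-t_1&t_1&0&0\\1&0&0&0\end{psmallmatrix}&M^+\otimes N^+
\end{array}
\]

Cut $D$ at a point of $\hate$ and send this point to infinity. Draw the resulting long diagram so that its two ends, and both strands at every crossing, point upward. Let $\inn_j$ and $\out_j$ be the pairs of incoming and of outgoing edges at $j$, ordered from left to right:
\begin{equation}\label{eq.inout}
\begin{aligned}
 \inn_j&=(o_j,u_j),&\out_j&=(u'_j,o'_j)&&\text{if }\ve_j=1,\\
 \inn_j&=(u_j,o_j),&\out_j&=(o'_j,u'_j)&&\text{if }\ve_j=-1.
\end{aligned}
\end{equation}
Call a local maximum or minimum of the height a \emph{turn} if it is traversed from left to right. Let $n(e)$ be the number of turns on the edge $e$, counting both halves when $e=\hate$, and put $n(S)=\sum_{e\in S}n(e)$ for $S\subseteq E$.

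We use the following published result. The pair $(R,h)$ is an enhanced $R$-matrix, and its Reshetikhin--Turaev operator on the long diagram is the identity of $W$ times the invariant $V_1(L)$ \cite[Lemmas~3.1 and~3.2]{GHKST}. Moreover $V_1(L)=\LG(L)$ \cite[Theorem~1.1]{GHKKST}. The operator places $R^{\ve_j}$ at the crossings, $h^{\pm1}=h$ at the turns, and the identity at the other extrema \cite[Remark~2.2]{GHKST}. Its diagonal entry at $v_1$ is therefore
\begin{equation}\label{eq.statesum}
 \LG(L)=\sum_{\ell}\ \prod_{e\in E}h_{\ell(e)}^{\,n(e)}\ \prod_{j=1}^c\bigl(R^{\ve_j}\bigr)_{\ell(\out_j),\,\ell(\inn_j)},
\end{equation}
where $\ell$ runs over the maps $E\to\{1,2,3,4\}$ with $\ell(\hate)=1$.

\subsection{The factorization of the \texorpdfstring{$R$}{R}-matrix}
For a $2\times2$ matrix $M$, let $\ext M=1\oplus M\oplus\det M$ be its matrix of minors, indexed by the subsets of $\{\text{left},\text{right}\}$. Clearly $\ext(MM')=\ext M\,\ext M'$. A basis vector $v_{kl}$ corresponds to a pair of such subsets: the positions where $a=1$, and those where $b=1$. Thus $\ext M\otimes\ext N$ acts on $W\otimes W$. Put
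\begin{align*}
 M^+(x)&=\begin{pmatrix}1-x&x\\1&0\end{pmatrix},&
 N^+(y)&=\begin{pmatrix}1-y&t_1\\t_1^{-1}y&0\end{pmatrix},\\
 M^-(x)&=\begin{pmatrix}0&1\\x&1-x\end{pmatrix},&
 N^-(y)&=\begin{pmatrix}0&t_1y\\t_1^{-1}&1-y\end{pmatrix},
\end{align*}
and $G^\pm(x,y)=\ext M^\pm(x)\otimes\ext N^\pm(y)$. Since $\det M^\pm=-x$ and $\det N^\pm=-y$, the entries of $G^\pm$ are $\BK$-linear combinations of $1,x,y,xy$. Let $\BE^\pm$ be the $\BK$-linear map which sends these monomials to $1,t_0^{\pm1},t_1^{\pm1},1$.

The next lemma is the factorization of \cite[Section~4]{HK} in a different basis. For the inverse we borrow the cancellation which \cite[Section~5.9]{CHKT} uses for the second Reidemeister move.

\begin{lemma}\label{lem.factor}
$R^{\pm1}=-\BE^\pm[G^\pm]$.
\end{lemma}
\begin{proof}
The blocks of $G^+$ are those in the fourth column of the table. The largest is
\[
 M^+\otimes N^+=\begin{pmatrix}
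 (1-x)(1-y)&t_1(1-x)&x(1-y)&t_1x\\
 t_1^{-1}(1-x)y&0&t_1^{-1}xy&0\\
 1-y&t_1&0&0\\
 t_1^{-1}y&0&0&0\end{pmatrix}.
\]
Replacing the monomials $x,y,xy$ by $t_0,t_1,1$ gives the third column, so $\BE^+[G^+]=-R$. Next,
\[
 M^+(x)M^-(x')=\begin{pmatrix}xx'&1-xx'\\0&1\end{pmatrix},\qquad
 N^+(y)N^-(y')=\begin{pmatrix}1&t_1(1-yy')\\0&yy'\end{pmatrix}.
\]
Hence $G^+(x,y)G^-(x',y')$ involves only the monomials $1$, $xx'$, $yy'$, $xx'yy'$, and it becomes the identity when all four are replaced by $1$. This replacement is exactly the effect of applying $\BE^+$ in $x,y$ and $\BE^-$ in $x',y'$. So $\BE^+[G^+]\,\BE^-[G^-]=1$.
\end{proof}

\subsection{From minors to determinants}
All the signs come from a parity rule of Whitney \cite{Whitney}.

\begin{lemma}\label{lem.parity}
Consider $k$ closed oriented plane curves in general position, with $n$ turns and $d$ double points, both branches pointing upward at each double point. Then $k\equiv n+d\pmod 2$.
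\end{lemma}
\begin{proof}
Smoothing a double point along the orientation changes $k$ and $d$ by one each and preserves $n$. So we may assume that $d=0$. A simple closed curve has an odd number of turns, since their signed count is its rotation number $\pm1$.
\end{proof}

Given $2\times2$ matrices $M_1,\dots,M_c$, let $T_M$ be the $E\times E$ matrix with the block $M_j$ in the rows $\out_j$ and the columns $\inn_j$, and zeros elsewhere. For $S\subseteq E$ let $M_j[S]$ be the minor of this block with rows $S\cap\out_j$ and columns $S\cap\inn_j$. It is $1$ if both sets are empty and $0$ if their sizes differ, so it is an entry of $\ext M_j$.

\begin{lemma}[compare \cite{KS}]\label{lem.det}
We have
\[
 \det(1-T_M)_{\hate}=\sum_{S\subseteq E\sm\{\hate\}}(-1)^{n(S)}\prod_jM_j[S].
\]
\end{lemma}
\begin{proof}
Write $k(\sigma)$ for the number of cycles of a permutation $\sigma$. Expanding in principal minors gives
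\[
 \det(1-T_M)_{\hate}=\sum_{S\subseteq E\sm\{\hate\}}\ \sum_{\sigma\in\mathrm{Sym}(S)}(-1)^{k(\sigma)}\prod_{e\in S}(T_M)_{\sigma(e),e}.
\]
A term vanishes unless $\sigma$ consists of bijections $\sigma_j\colon S\cap\inn_j\to S\cap\out_j$, one for each crossing. In that case, join each $e\in S$ to $\sigma(e)$ by a short upward arc at the crossing between them. This produces $k(\sigma)$ closed curves with $n(S)$ turns. They have a double point at $j$ exactly when $\sigma_j$ reverses the left-to-right order of two edges, that is, when $\sgn\sigma_j=-1$. By Lemma~\ref{lem.parity},
\[
 (-1)^{k(\sigma)}=(-1)^{n(S)}\prod_j\sgn\sigma_j.
\]
The sums over the $\sigma_j$ are now independent, and they give the minors $M_j[S]$.
\end{proof}

\begin{theorem}[Harper--Kohli]\label{thm.HK}
Formula \eqref{eq.HK} holds for every connected diagram $D$ and every edge $\hate$.
\end{theorem}
\begin{proof}
Put $M_j=M^{\ve_j}(x_j)$ and $N_j=N^{\ve_j}(y_j)$. A map $\ell$ in \eqref{eq.statesum} corresponds to an arbitrary pair of subsets $S,S'\subseteq E\sm\{\hate\}$, the edges with $a=1$ and the edges with $b=1$. By Lemma~\ref{lem.factor} and \eqref{eq.mult}, its term is
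\[
 (-1)^{n(E)+n(S)+n(S')}\,(-1)^c\ \BE_D\Bigl[\prod_jM_j[S]\,N_j[S']\Bigr].
\]
Summing over $S$ and $S'$ with Lemma~\ref{lem.det}, we get
\[
 \LG(L)=(-1)^{c+n(E)}\,\BE_D\bigl[\det(1-T_M)_{\hate}\,\det(1-T_N)_{\hate}\bigr].
\]
Close the long diagram by an arc on its right. This adds one turn, so Lemma~\ref{lem.parity} gives $c+n(E)\equiv\mu-1\pmod2$.

It remains to identify the two determinants. By \eqref{eq.inout}, $T_M=T^a$, and $T_N$ is obtained from $T^b$ by multiplying the upper right entry of each block by $t_1$ and the lower left entry by $t_1^{-1}$. Let $w(e)$ be the winding number of the closed diagram around the face on the left of $e$. At a crossing, $w$ takes one value $m$ on the two left edges and the value $m-1$ on the two right edges. Hence $T_N=\Delta T^b\Delta^{-1}$ with $\Delta=\diag(t_1^{w(e)})_{e\in E}$. Conjugation by a diagonal matrix preserves principal minors, so the two determinants are $P_{D,\hate}$ and $\tP_{D,\hate}$.
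\end{proof}

Lemma~\ref{lem.exact}, Propositions~\ref{prop.flows} and~\ref{prop.coupling} and Theorem~\ref{thm.HK} together prove Theorem~\ref{thm.main}.

\section*{Conclusion}

The identity between the edge polynomials and the determinants of the crossing forms is a fact about connected four-valent graphs, and the sign $(-1)^{\mu-1}$ records the number of cycles of the permutation $s$. The plane is needed only to identify the coupled determinant with $\LG$. The eliminations of \cite{CHKT} keep their other purpose, which is to produce the deformed Seifert matrices. We have not revisited those matrices or the applications drawn from the flow formula in that monograph.

\end{document}
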